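\documentclass{article}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Multiplicity Distribution of the Nonextensive Hadron Gas\\ beyond First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The multiplicity distribution of the relativistic van der Waals gas in Tsallis
statistics is obtained at large volume for the whole admissible range of $q>1$,
with resonance decays and exact charge conservation. We find the negative
binomial parameter $k$ in closed form, the exact leading error of the negative
binomial approximation, and a sharp criterion for a first-order transition at
which the approximation fails. We also prove that no choice of the parameters
gives KNO scaling, or a negative binomial with finite $k$, at high multiplicity.
\end{abstract}

\section{Introduction}

Statistical models account for the average hadron yields of high-energy
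collisions with very few parameters \cite{Hagedorn,Becattini}. Fluctuations are
a harder test. A Boltzmann gas gives a nearly Poissonian number of particles,
while the measured distributions are much wider. They are usually fitted by the
negative binomial distribution, whose generating function and variance are
\begin{equation}
F_{NB}(t)=\left[1-\frac{\overline{N}}{k}(t-1)\right]^{-k},\qquad
D^{2}=\overline{N}+\frac{\overline{N}^{2}}{k}\;. \label{NB}
\end{equation}
If $\overline{N}$ grows at fixed $k$, the ratio $N/\overline{N}$ acquires a gamma
distribution. This is an instance of Koba-Nielsen-Olesen (KNO) scaling
\cite{KNO}, the convergence of $\overline{N}P_{N}$ to a density in
$N/\overline{N}$.

Aguiar and Kodama \cite{AK} proposed that the extra width comes from Tsallis
statistics \cite{Tsallis} with entropic index $q>1$. Since the ideal gas then has
no partition function, they gave each particle an excluded volume $v_{0}$. To
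first order in $q-1$ and $v_{0}$ they found a negative binomial with
\begin{equation}
\frac{1}{k}=(q-1)\lambda^{2}-2\,\frac{v_{0}}{V}\;, \label{AKk}
\end{equation}
where $V$ is the volume and $\lambda$ is the logarithmic temperature derivative
of the ideal gas density. Decays and charge conservation were treated
numerically. Their first-order formulas have since been used to extract $q$ from
$e^{+}e^{-}$, $\bar pp$, $pp$ and $ep$ data \cite{Sharma,Sarkar}, and we know of
no analytic treatment of the model that goes further.

Other links between $q$ and $k$ have been found in different models. Wilk and
W\l{}odarczyk \cite{WW} obtained $k=1/(q-1)$ by counting how many
Tsallis-distributed energies fit into a given total. Bhattacharyya,
Rybczy\'{n}ski and W\l{}odarczyk \cite{BRW} recently derived a generalized
negative binomial for $k$ degenerate oscillators. For the hadron gas itself, the
effects of decays and conservation laws \cite{HBG} and of excluded volume
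\cite{GHN} are known at $q=1$.

In this paper we treat the model of Ref.~\cite{AK} at large volume, without
expanding in $(q-1)V$ or in $v_{0}$. For the primary particles, Eq.~(\ref{AKk})
is replaced by
\begin{equation}
\frac{1}{k}=\frac{(q-1)\lambda^{2}(1-y)^{4}}{1-(q-1)\,CV/v_{0}}
-(2-y)\frac{v_{0}}{V}+O(V^{-2})\;. \label{newk}
\end{equation}
Here $y$ is the packing fraction and $CV/v_{0}$ is the Boltzmann-Gibbs heat
capacity. They and $\lambda$ are evaluated at a self-consistent temperature. In
Sec.~\ref{sec-mult} we derive this formula, extend it to decay products at fixed
charge, and compute the distance to the negative binomial. In
Sec.~\ref{sec-phase} we show that a massless gas always has
$D^{2}/\overline{N}\leq4/3$ at large volume, whereas a massive gas can split into
two phases. In Sec.~\ref{sec-KNO} we prove that KNO scaling cannot occur, however
the parameters are made to depend on the collision energy.

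\section{Nonextensive statistics of the van der Waals gas \label{sec-model}}

We consider finitely many species of Boltzmann particles, with masses $m_{i}$,
degeneracies $g_{i}$ and integer charges $e_{i}$. Let $\mu$ be the chemical
potential, and write
\begin{equation}
\epsilon=\sqrt{p^{2}+m_{i}^{2}}-\mu e_{i}\;,\qquad
z(b)=v_{0}\sum_{i}g_{i}\int\frac{d^{3}p}{(2\pi)^{3}}\,e^{-b\epsilon}\;.
\end{equation}
The gas is either massive, with $m_{i}>|\mu e_{i}|$ for all $i$, or massless, with
all $m_{i}=0$ and $\mu=0$. The lightest species are those with the least value
$\epsilon_{0}$ of $m_{i}-\mu e_{i}$. We treat the grand canonical and canonical
ensembles together. In the latter $\mu=0$ and the total charge $Q$ is a fixed
integer. There we assume that the spectrum is symmetric under charge conjugation
and that the lightest species include the charges $0,\pm1$, as pions do.

To describe decays, we let each of the $N$ primary particles contribute,
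independently, a bounded integer $r\geq0$ whose distribution depends only on the
species. The counted multiplicity $R$ is the sum of these contributions. We
assume that one of the lightest species can give $r=1$ and, in the canonical
ensemble, that the possible pairs $(e,r)$ generate the lattice $\mathbb{Z}^{2}$.
These conditions hold for $r\equiv1$, when $R=N$. In a meson gas at $\mu=0$ they
also hold when $R$ counts the negative particles after decays. The charged
multiplicity at fixed $Q$ is then $2R+Q$.

We use the notation
\begin{equation}
\nu=\frac{1}{q-1}\;,\qquad M=\frac{V}{v_{0}}\;,\qquad a=\frac{\nu}{M}\;.
\end{equation}
A microstate with $\mathcal{E}=\sum\epsilon$ has the Tsallis weight \cite{AK}
\begin{equation}
\left(1+\frac{\beta\mathcal{E}}{\nu}\right)^{-\nu-1}
=\frac{(\nu/\beta)^{\nu+1}}{\Gamma(\nu+1)}
\int_{0}^{\infty}db\;b^{\nu}e^{-\nu b/\beta}\,e^{-b\mathcal{E}}\;,
\end{equation}
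and $N$ particles have the free volume $V-Nv_{0}$. We may therefore regard $b$ as
a random inverse temperature. Its joint distribution with $N$ is proportional to
\begin{equation}
b^{\nu}e^{-\nu b/\beta}\,\Omega_{N}\,\pi_{N}(b)\;,\qquad
\Omega_{N}=\frac{(M-N)^{N}z(b)^{N}}{N!}\;,\qquad 0\leq N<M\;. \label{joint}
\end{equation}
In the grand canonical ensemble $\pi_{N}=1$, and for given $b$ and $N$ the
particles are independent, with weight $e^{-b\epsilon}$. In the canonical ensemble
they are conditioned to have total charge $Q$, and $\pi_{N}$ is the probability of
this event. The charge of one particle has mean zero, and the probabilities of
$0,\pm1$ are bounded below uniformly in $b$. The local central limit theorem then
gives, uniformly in $b$,
\begin{equation}
\mathrm{const}\,(N+1)^{-1/2}\leq\pi_{N}(b)\leq1\qquad(N\geq|Q|)\;. \label{piN}
\end{equation}

One-particle averages at given $b$ are denoted by $\langle\cdots\rangle$, and we
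define
\begin{equation}
\lambda=\langle b\epsilon\rangle\;,\qquad
c=\langle(b\epsilon)^{2}\rangle-\lambda^{2}\;.
\end{equation}
The usual expansions of the Bessel function $K_{2}$ give
\begin{align}
z&\sim\mathrm{const}\;b^{-3}, & \lambda,\,c&=3+O(b) & &(b\rightarrow0)\;,
\label{hot}\\
z&\sim\mathrm{const}\;b^{-3/2}e^{-b\epsilon_{0}}, & \lambda&\sim b\epsilon_{0}
& &(b\rightarrow\infty,\ \text{massive gas})\;. \label{cold}
\end{align}
For the massless gas $z\propto b^{-3}$ and $\lambda=c=3$ exactly. In both cases
$\langle r\rangle$ extends to a positive continuous function of $b\in[0,\infty]$.

By Eq.~(\ref{hot}), the distribution (\ref{joint}) can be normalized if and only
if $3N<\nu+1$ for every integer $N<M$. For $M\rightarrow\infty$ at fixed $a$, the
admissible range is thus $a\geq3$. Taking $\nu$ proportional to the volume, as in
Ref.~\cite{Parvan}, therefore covers the largest values of $q$ that the model
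allows.

\section{The gas at a given temperature \label{sec-BG}}

We need some estimates for the Boltzmann-Gibbs sum
$\Xi_{M}(z)=\sum_{N<M}(M-N)^{N}z^{N}/N!$. This is the partition function of the
hard rod gas \cite{Tonks}, and the Laplace transform used below is a standard tool
for it \cite{Rischke}. Let $W=W(z)$ be the Lambert function, $We^{W}=z$.

We have $\Xi_{M}=1$ for $0<M\leq1$ and $\partial_{M}\Xi_{M}=z\,\Xi_{M-1}$ for
$M>1$. The function $e^{MW}$ obeys the same delay equation. Comparison over
successive unit intervals gives
\begin{equation}
e^{(M-1)W(z)}\leq\Xi_{M}(z)\leq e^{MW(z)}\qquad(z>0)\;. \label{Xi1}
\end{equation}

For complex $z$, the Laplace transform of $\Xi_{M}$ in $M$ is $1/(s-ze^{-s})$.
Hence
\begin{equation}
\Xi_{M}(z)=1+\frac{1}{2\pi i}\int\frac{z\,e^{sM}\,ds}{s\,(se^{s}-z)}\;,
\end{equation}
an absolutely convergent integral along a line $\mathrm{Re}\,s>W(|z|)$. Fix
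$z_{0}>0$ and put $W_{0}=W(z_{0})$. In the half plane $\mathrm{Re}\,s\geq W_{0}$ we
have $|se^{s}|>z_{0}$, except at $s=W_{0}$. Moreover, the roots of $se^{s}=z$ with
$\mathrm{Re}\,s\geq0$ satisfy $|s|\leq|z|$. So for $z$ close to $z_{0}$ we can move
the line a fixed distance to the left of $W_{0}$ and cross only the pole at $W(z)$.
This gives, with some $\delta>0$,
\begin{equation}
\Xi_{M}(z)=\frac{e^{MW(z)}}{1+W(z)}\left[1+O(e^{-\delta M})\right]. \label{Xi2}
\end{equation}
If instead $z$ lies in a small neighborhood of a compact subset of
$\{|z|\leq z_{0},\,z\neq z_{0}\}$, no pole is crossed, and
\begin{equation}
\Xi_{M}(z)=O\left(e^{M(W_{0}-\delta)}\right). \label{Xi3}
\end{equation}

We also need a law of large numbers valid at all densities. Consider a sequence
of systems, each at a given $b$, and a scale $L$ such that
\begin{equation}
L\rightarrow\infty\;,\qquad L/M\rightarrow\eta<\infty\;,\qquad
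Mz(b)/L\rightarrow\zeta\in[0,\infty]\;.
\end{equation}
The ratio
\begin{equation}
\frac{\Omega_{N+1}}{\Omega_{N}}
=z\,\frac{M-N-1}{N+1}\left(1-\frac{1}{M-N}\right)^{N}
\end{equation}
decreases with $N$. For $N/L\rightarrow x\in(0,1/\eta)$ it tends to
$\zeta/\varrho(x)$, where
\begin{equation}
\varrho(x)=\frac{x}{1-\eta x}\exp\left(\frac{\eta x}{1-\eta x}\right)
\end{equation}
increases from $0$ to $\infty$. Let $x(\zeta)\in[0,1/\eta]$ be the inverse function.
If $x(\zeta)<x'<x''<1/\eta$, the total weight of $N\geq x''L$ is exponentially small
in $L$ compared with the single term at $N\simeq x'L$. The same argument applies
below $x(\zeta)$. By Eq.~(\ref{piN}), the factors $\pi_{N}$ change these comparisons
only by a power of $L$. For given $N$, Hoeffding's inequality bounds the probability
of $|R/N-\langle r\rangle|>\delta$ by $2e^{-\mathrm{const}\,\delta^{2}N}/\pi_{N}$.
In both ensembles we thus have, in probability,
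\begin{equation}
N/L\rightarrow x(\zeta)\;,\qquad
R/L\rightarrow x(\zeta)\lim\langle r\rangle\;. \label{LLN}
\end{equation}
When $x(\zeta)$ is $0$ or $\infty$, the limit of $\langle r\rangle$ need not exist.
For $0<\zeta<\infty$ the same estimates, together with Eq.~(\ref{Xi1}), give
\begin{equation}
\ln\sum_{N}\Omega_{N}\pi_{N}=MW(z)+O(\ln L)\;. \label{lnZ}
\end{equation}

Taking $L=M$ identifies the packing fraction $y=\lim N/M$. It satisfies
\begin{equation}
y=\frac{W}{1+W}=\frac{dW}{d\ln z}\;,\qquad\frac{dy}{d\ln z}=y(1-y)^{2}\;. \label{y}
\end{equation}
For one-particle observables $A$ and $B$, the mixed second derivative of
$W(z\langle e^{sA+tB}\rangle)$ at $s=t=0$ is therefore
\begin{equation}
H(A,B)=y\left[\langle AB\rangle-\langle A\rangle\langle B\rangle\right]
+y(1-y)^{2}\langle A\rangle\langle B\rangle\;. \label{H}
\end{equation}
This form is positive definite. The heat capacity in a volume $v_{0}$, at
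temperature $T=1/b$, is
\begin{equation}
C(T)=H(b\epsilon,b\epsilon)=yc+y(1-y)^{2}\lambda^{2}\;. \label{C}
\end{equation}
Using $y\leq W\leq\ln(1+z)$ and Eq.~(\ref{hot}) we find
\begin{align}
C&\leq z(c+\lambda^{2})=b^{2}z''(b)\;, \label{Ccold}\\
C&=3-3(1-y)(1-3y+3y^{2})+O(b)\leq3-\frac{3/4}{1+\ln(1+z)}+O(b)\;, \label{Chot}
\end{align}
where the $O(b)$ bound does not depend on $v_{0}$. Thus $C\rightarrow0$ as
$T\rightarrow0$, and $C\rightarrow3$ from below as $T\rightarrow\infty$.

\section{Temperature of the Tsallis gas \label{sec-temp}}

Until Sec.~\ref{sec-KNO} we let $M\rightarrow\infty$ at fixed $v_{0}$ and $a\geq3$.
Define
\begin{equation}
\Psi(b)=a\ln b+W(z(b))-ab/\beta\;.
\end{equation}
The unnormalized density of $b$ is at most $e^{M\Psi}$, and it equals
$e^{M\Psi+O(\ln M)}$ on compact sets. As $b\rightarrow0$ we have
$\Psi=(a-3)\ln b-\ln W+O(1)\rightarrow-\infty$, even for $a=3$. As
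$b\rightarrow\infty$, $\Psi$ decreases linearly. Hence $e^{\Psi}$ is integrable, and
$b$ concentrates exponentially on the global maxima of $\Psi$.

The condition $\Psi'=0$ and the curvature of $\Psi$ are
\begin{equation}
\beta^{-1}=T\left(1-\frac{y\lambda}{a}\right),\qquad b^{2}\Psi''=C-a\;. \label{T}
\end{equation}
The first equation can be written $T=\beta^{-1}+(q-1)My\lambda T$, so $T$ plays the
role of the physical temperature of Ref.~\cite{Abe}. The requirement $C<a$ is a
stability condition of Thirring's type \cite{Thirring}. It is natural here, because
$q>1$ corresponds to a heat bath of negative heat capacity \cite{Bagci}.

We call $\beta$ \emph{regular} if $\Psi$ has a single global maximum, and $C<a$
there. The analytic function $C-a$ is negative at low and at high temperature, so it
has finitely many zeros. Each zero is a stationary point for at most one $\beta$.
Now suppose that $b_{1}<b_{2}$ are both global maxima. Then $\Psi''\leq0$ at these
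points and $\Psi''>0$ somewhere between them, so $(b_{1},b_{2})$ contains a whole
component of the set $C>a$. The maxima are nondecreasing in $\beta$, so such intervals
are disjoint for different $\beta$. It follows that \emph{for each $a\geq3$ all but
finitely many $\beta$ are regular, and all $\beta$ are regular if $C(T)<a$ for every
$T$.}

\section{Particle multiplicity distribution \label{sec-mult}}

Let $\beta$ be regular, and let $b_{*}=1/T$ be the maximum of $\Psi$. We combine the
integral over $b$ with the Fourier projection on charge used at $q=1$ in
Ref.~\cite{HBG}. The generating function is $\overline{e^{\tau R}}=J(\tau)/J(0)$, where
\begin{equation}
J(\tau)=\int_{0}^{\infty}db\;e^{Ma(\ln b-b/\beta)}\int_{-\pi}^{\pi}d\phi\;
e^{-iQ\phi}\;\Xi_{M}\!\left(z(b)\langle\exp(\tau r+i\phi e)\rangle\right).
\label{J}
\end{equation}
In the grand canonical ensemble one sets $\phi=0$, omits its integral, and drops all
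terms below that contain the charge $e$.

Take a small rectangle $U$ centered at $(b_{*},0)$, and let $\tau$ be complex and
sufficiently small. The region outside $U$ contributes $O(e^{M[\Psi(b_{*})-\delta]})$.
For $b$ away from $b_{*}$ this follows from Eq.~(\ref{Xi1}), which together with
$dW/d\ln z<1$ bounds the integrand by $e^{M(\Psi+r_{\max}|\tau|)}$. For $b$ near
$b_{*}$ and $\phi$ away from $0$ it follows from Eq.~(\ref{Xi3}).

Inside $U$, Eq.~(\ref{Xi2}) gives an analytic, nonvanishing amplitude times $e^{Mf}$,
with
\begin{equation}
f(\tau,b,\phi)=a\ln b-ab/\beta+W\!\left(z(b)\langle\exp(\tau r+i\phi e)\rangle\right).
\end{equation}
Charge symmetry gives $\langle e\rangle=\langle e\epsilon\rangle=0$. Thus $(b_{*},0)$
is a stationary point at $\tau=0$, and there
\begin{equation}
\begin{gathered}
f_{bb}=-(a-C)/b^{2}\;,\qquad f_{\phi\phi}=-H(e,e)\;,\qquad f_{b\phi}=0\;,\\
f_{\tau\tau}=H(r,r)\;,\qquad f_{\tau b}=-H(r,\epsilon)\;,\qquad
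f_{\tau\phi}=iH(r,e)\;.
\end{gathered} \label{hess}
\end{equation}
The Hessian in $(b,\phi)$ is negative definite, so the stationary point continues
analytically to a point $(b(\tau),\phi(\tau))$. We translate $U$ so that it passes
through this point. The boundary terms are exponentially smaller than the saddle
contribution, and the real part of the Hessian remains negative definite. Laplace's
method then gives, uniformly in a disk around $\tau=0$,
\begin{equation}
\ln\overline{e^{\tau R}}=M\Lambda(\tau)+\Lambda_{0}(\tau)+O(1/M)\;,\qquad
\Lambda(\tau)=f(\tau,b(\tau),\phi(\tau))-\Psi(b_{*})\;, \label{quasi}
\end{equation}
with $\Lambda_{0}$ analytic. By Cauchy's estimates, the $j$th cumulant of $R$ is
$M\kappa_{j}+O(1)$, where $\kappa_{j}=\Lambda^{(j)}(0)$.

From Eq.~(\ref{hess}), the saddle moves with $b'(0)=-\gamma b_{*}$ and
$i\phi'(0)=-H(r,e)/H(e,e)$, where $\gamma=H(r,b\epsilon)/(a-C)$. Its deviation from the
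tangent line is $O(\tau^{2})$, which changes a stationary value only by $O(\tau^{4})$.
We can therefore compute three derivatives along that line, where
\begin{equation}
\begin{gathered}
f=a\ln(1-\gamma\tau)+\frac{a\gamma b_{*}}{\beta}\,\tau
+W\!\left(z\langle e^{\tau\tilde r}\rangle\right)+\mathrm{const}\;,\\
\tilde r=r-\frac{H(r,e)}{H(e,e)}\,e+\gamma\,b\epsilon\;.
\end{gathered}
\end{equation}
With Eqs.~(\ref{y}) and (\ref{T}), and $\Delta\tilde r=\tilde r-\langle\tilde r\rangle$,
we obtain
\begin{align}
\kappa_{1}&=y\langle r\rangle\;, \label{k1}\\
\kappa_{2}&=H(r,r)-\frac{H(r,e)^{2}}{H(e,e)}+\frac{H(r,b\epsilon)^{2}}{a-C}\;,
\label{k2}\\
\kappa_{3}&=y\langle(\Delta\tilde r)^{3}\rangle
+3y(1-y)^{2}\langle\tilde r\rangle\langle(\Delta\tilde r)^{2}\rangle
+y(1-y)^{3}(1-3y)\langle\tilde r\rangle^{3}-2a\gamma^{3}\;. \label{k3}
\end{align}
All quantities are evaluated at $b_{*}$. The first two terms of $\kappa_{2}$ are the
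Boltzmann-Gibbs variance. Their sum is positive, since $r$ and $e$ are linearly
independent. The last term is the entire nonextensive broadening at given $T$.

We next find the probabilities themselves, by the usual Fourier argument for generating
functions of the form (\ref{quasi}) \cite{Hwang}. Put $\tau=i\theta$ and choose
$\theta_{0}$ small. For $\theta_{0}\leq|\theta|\leq\pi$, the lattice assumption of
Sec.~\ref{sec-model} implies $\langle\exp(i\theta r+i\phi e)\rangle\neq1$ for all
$\phi$. The characteristic function is then exponentially small, by Eq.~(\ref{Xi3}) for
$b$ near $b_{*}$ and Eq.~(\ref{Xi1}) elsewhere. For $|\theta|\leq\theta_{0}$,
Eq.~(\ref{quasi}) gives
\begin{equation}
\overline{e^{i\theta(R-\overline{R})}}
=e^{-D^{2}\theta^{2}/2}\left(1-\frac{i}{6}M\kappa_{3}\theta^{3}\right)
+O\!\left((|\theta|^{3}+M\theta^{4}+M^{2}\theta^{6})\,e^{-D^{2}\theta^{2}/4}\right),
\end{equation}
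where $\overline{R}$ and $D^{2}$ are the exact mean and variance. With
$\xi=(R-\overline{R})/D$, inversion yields, uniformly in $R$,
\begin{equation}
P_{R}=\frac{e^{-\xi^{2}/2}}{\sqrt{2\pi}\,D}
\left[1+\frac{M\kappa_{3}}{6D^{3}}(\xi^{3}-3\xi)\right]+O(M^{-3/2})\;. \label{local}
\end{equation}

Suppose that the scaled variance $\omega=\kappa_{2}/\kappa_{1}$ exceeds unity. Let
$P^{NB}$ be the negative binomial with the same mean and variance as $R$. Its parameter
$k$ is of order $M$, so Eq.~(\ref{NB}) shows that it obeys the same estimates. It
therefore satisfies Eq.~(\ref{local}) with $\kappa_{3}$ replaced by
$\kappa_{1}\omega(2\omega-1)$. We subtract the two expansions and sum over
$|\xi|\leq\ln M$. Chernoff's bound shows that both tails have mass
$O(e^{-\mathrm{const}\,\ln^{2}M})$. Finally,
$\int|\xi^{3}-3\xi|\,e^{-\xi^{2}/2}d\xi=2(1+4e^{-3/2})$. This proves our first result.

\emph{For every $a\geq3$ and every regular $\beta$, in either ensemble,}
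\begin{equation}
\overline{R}=M\kappa_{1}+O(1)\;,\qquad
\frac{1}{k}\equiv\frac{D^{2}-\overline{R}}{\overline{R}^{2}}
=\frac{\kappa_{2}-\kappa_{1}}{M\kappa_{1}^{2}}+O(M^{-2})\;, \label{kgen}
\end{equation}
\emph{and the probabilities are given by Eq.~(\ref{local}). If $\omega>1$, the total
variation distance to the negative binomial with these parameters is}
\begin{equation}
\frac{1}{2}\sum_{R}\left|P_{R}-P^{NB}_{R}\right|
=\frac{1+4e^{-3/2}}{6\sqrt{2\pi M}}\;
\frac{|\kappa_{3}-\kappa_{1}\omega(2\omega-1)|}{\kappa_{2}^{3/2}}
+O\!\left(\frac{\ln M}{M}\right). \label{TV}
\end{equation}

For primary particles $r\equiv1$, so that $H(r,r)=y(1-y)^{2}$, $H(r,e)=0$ and
$H(r,b\epsilon)=y(1-y)^{2}\lambda$. Equation (\ref{kgen}) then becomes
Eq.~(\ref{newk}), or equivalently
\begin{equation}
\frac{1}{\omega}=\frac{1}{(1-y)^{2}}-\frac{y\lambda^{2}}{a-yc}\;. \label{omega}
\end{equation}
The first-order result (\ref{AKk}) is recovered when $y\ll1$ and $C\ll a$. In that
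regime $\omega$ is close to $1$, so Eq.~(\ref{AKk}) describes only nearly Poissonian
distributions.

\section{Massless and massive gases \label{sec-phase}}

How wide the distribution can become depends on the number
\begin{equation}
a_{c}=\sup_{T}C(T)\geq3\;.
\end{equation}
For the massless gas the $O(b)$ term is absent from Eq.~(\ref{Chot}). Hence $C<3$, and
every $\beta$ is regular. Setting $\lambda=c=3$ in Eq.~(\ref{omega}) and using $a\geq3$,
we find
\begin{equation}
\frac{1}{\omega}\geq\frac{1}{(1-y)^{2}}-\frac{3y}{1-y}=1-W+W^{2}\geq\frac{3}{4}\;.
\end{equation}
Thus \emph{the primary multiplicity of a massless gas has $\omega\leq4/3$ for every
admissible $a$, with equality exactly at $a=3$, $y=1/3$.} At that point $\gamma=2/3$ and
$\kappa_{3}=16/27$, while $\kappa_{1}\omega(2\omega-1)=20/27$. The leading term of
Eq.~(\ref{TV}) does not vanish there, so the rate $M^{-1/2}$ cannot be improved in
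general.

For a massive gas both $a_{c}=3$ and $a_{c}>3$ occur. By Eq.~(\ref{Chot}), $C<3$ above a
temperature that stays bounded as $v_{0}\rightarrow0$. Below it, Eq.~(\ref{Ccold}) gives
$C=O(v_{0})$. So for small $v_{0}$ we have $C<3$ everywhere. On the other hand,
$C>4\lambda^{2}/27$ at the temperature where $y=1/3$. This temperature tends to zero as
$v_{0}\rightarrow\infty$, and then $\lambda\rightarrow\infty$, so $a_{c}\rightarrow\infty$.

Suppose that $a_{c}>3$, so that the supremum is attained at some $T_{c}$. For
$a\geq a_{c}$ the function $a\ln b+W$ is strictly concave and unbounded above, hence
increasing. Every $T$ is then the unique maximum of $\Psi$ for some $\beta$. Choosing
$T=T_{c}$ and letting $a$ decrease to $a_{c}$, we see from Eq.~(\ref{k2}) that the
primary $\omega$ can be arbitrarily large.

Now let $3\leq a<a_{c}$. The maxima of $\Psi$ tend to $0$ as $\beta\rightarrow0$,
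because $b\leq\beta$ by Eq.~(\ref{T}). They tend to $\infty$ as
$\beta\rightarrow\infty$, because $a\ln b+W$ is bounded above on bounded sets and tends
to $\infty$ with $b$. If the maximum were always unique, it would depend continuously on
$\beta$ and would pass through every $b$. This would force $C\leq a$ everywhere, which is
false. Hence at some $\beta_{c}$ there are global maxima $b_{1}>\dots>b_{n}$ with
$n\geq2$, and their packing fractions $y_{1}<\dots<y_{n}$ are distinct.

For fixed $\beta$ slightly above $\beta_{c}$, the probability of a small neighborhood of
$b_{1}$ tends to $1$. For $\beta$ slightly below, it tends to $0$. By continuity there
is a sequence $\beta_{M}\rightarrow\beta_{c}$ along which it equals $1/2$. By
Eq.~(\ref{LLN}), half of the distribution of $N/M$ then concentrates at $y_{1}$, and half
at the other $y_{j}$. Consider the windows $|N/M-y_{j}|<\delta$. A unimodal distribution
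gives mass $O(\delta)$ to each of them, except possibly the one nearest its mode. Whichever
window is excepted, the gas gives mass at least $1/2-o(1)$ to the others. Letting
$\delta\rightarrow0$ we obtain our second result.

\emph{The gas has a first-order transition in $\beta$ if and only if $3\leq a<a_{c}$,
that is,}
\begin{equation}
\frac{v_{0}}{a_{c}V}<q-1\leq\frac{v_{0}}{3V}\;. \label{window}
\end{equation}
\emph{Along a sequence $\beta_{M}\rightarrow\beta_{c}$, the primary multiplicity has a
width comparable to its mean, and its total variation distance from every unimodal
distribution is at least $1/2-o(1)$.} This includes every negative binomial. The
interaction is purely repulsive, and the transition is absent at $q=1$.

The transition ends at a critical point of the Curie-Weiss type \cite{EN}. Take $a=a_{c}$
and $T=T_{c}$ in the grand canonical ensemble, and suppose that $C''(T_{c})<0$. Then
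Eq.~(\ref{T}) gives
\begin{equation}
\Psi(b)-\Psi(b_{*})=\frac{1}{24}\,T_{c}^{2}C''(T_{c})\,(b/b_{*}-1)^{4}
+O\!\left(|b-b_{*}|^{5}\right).
\end{equation}
By Eq.~(\ref{Xi2}), $N$ has mean $My(b)+O(1)$ and variance $O(M)$ at given $b$. The
fluctuations of $b$, of order $M^{-1/4}$, therefore dominate. The variable
$\xi=(N-My)/[M^{3/4}y(1-y)^{2}\lambda]$, with $y$ and $\lambda$ taken at $T_{c}$, has a
limiting density proportional to $\exp[-T_{c}^{2}|C''(T_{c})|\,\xi^{4}/24]$.

\section{Absence of KNO scaling \label{sec-KNO}}

At regular points $|k|$ grows at least in proportion to the multiplicity. Negative
binomial fits to LHC data, in contrast, give $k$ between $1$ and $2$ \cite{BRW}. One
could still hope to keep $k$ finite by tuning the parameters with the energy, for instance
towards the critical point, the limit of convergence, or the dilute limit. We now exclude
all such possibilities.

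Fix the spectrum, the decay probabilities, and $\mu$ or $Q$. Consider any sequence of
parameters $(V,v_{0},\beta,q)$ with $q>1$, $v_{0}$ bounded above, and a finite partition
function. Let $L\rightarrow\infty$ be any scale, for example $L=\overline{R}$. We shall
show that every limit distribution of $R/L$ on $[0,\infty]$ consists only of point masses.
We may pass to subsequences freely. If $M/L\rightarrow0$ then $R/L\rightarrow0$, so we can
assume that $L/M\rightarrow\eta<\infty$.

We first choose a temperature variable suited to the scale $L$. Define $b_{0}$ by
$z(b_{0})=L/M$, and write
\begin{equation}
b=b_{0}\,(1+u/\lambda_{0})\;,\qquad\lambda_{0}=\lambda(b_{0})\;.
\end{equation}
We can assume that $b_{0}\rightarrow b_{\infty}\in[0,\infty]$, so that
$\lambda_{0}\rightarrow\lambda_{\infty}\in(0,\infty]$. The ratio $z(b)/z(b_{0})=Mz(b)/L$
does not depend explicitly on $v_{0}$. By Eqs.~(\ref{hot}) and (\ref{cold}) it converges,
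uniformly on compact subsets of $I=(-\lambda_{\infty},\infty)$, to
\begin{equation}
\zeta(u)=
\begin{cases}
(1+u/3)^{-3}\;, & b_{\infty}=0\ \text{or massless gas},\\
z\!\left(b_{\infty}(1+u/\lambda_{\infty})\right)/z(b_{\infty})\;, & 0<b_{\infty}<\infty,\\
e^{-u}\;, & b_{\infty}=\infty,\ \text{massive gas}.
\end{cases}
\end{equation}
In each case $\zeta$ is analytic on $I$ and decreases from $\infty$ to $0$.

By Eqs.~(\ref{joint}) and (\ref{lnZ}), the logarithm of the density of $u$ is, up to a
constant and uniformly on compact subsets of $I$,
\begin{equation}
\ell(u)=L\left[w(u)+A_{1}u-A_{2}h_{0}(u)+o(1)\right].
\end{equation}
Here $w=W(\eta\zeta)/\eta$, which means $w=\zeta$ if $\eta=0$, and
\begin{equation}
A_{1}=\frac{\nu(1-b_{0}/\beta)}{L\lambda_{0}}\;,\qquad
A_{2}=\frac{\nu}{L\lambda_{0}^{2}}\;,\qquad
h_{0}(u)=\lambda_{0}u-\lambda_{0}^{2}\ln\left(1+\frac{u}{\lambda_{0}}\right).
\end{equation}
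The function $h_{0}$ converges to the same expression $h$ with $\lambda_{\infty}$ in place
of $\lambda_{0}$, or to $h=u^{2}/2$ if $\lambda_{\infty}=\infty$.

All the freedom in $q$ and $\beta$ is now contained in $A_{1}$ and $A_{2}$, which need not
be bounded. Put $S=1+|A_{1}|+A_{2}$. Along a subsequence, uniformly on compact sets,
\begin{equation}
\frac{\ell(u)}{LS}\rightarrow g(u)=\alpha_{0}w(u)+\alpha_{1}u-\alpha_{2}h(u)\;,\qquad
\alpha_{0}+|\alpha_{1}|+\alpha_{2}=1\;.
\end{equation}
The analytic function $g$ is not constant. Indeed, $w\rightarrow0$ as
$u\rightarrow\infty$, whereas $\alpha_{1}u-\alpha_{2}h$ is unbounded there unless
$\alpha_{1}=\alpha_{2}=0$. In that remaining case $g=w$, which is strictly decreasing.

It follows that $g$ attains its maximum on any compact interval of $I$ at finitely many
points. Since $LS\rightarrow\infty$, the probability that $u$ lies in this interval but
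outside a given neighborhood of these points tends to zero. We exhaust $I$ by countably many
such intervals. Every limit distribution of $u$ on $[-\lambda_{\infty},\infty]$ therefore
consists only of point masses.

It remains to pass from $u$ to $R$. Suppose that $u$ takes values converging to
$\bar u\in[-\lambda_{\infty},\infty]$. Then $Mz/L\rightarrow\zeta(\bar u)$, and by
monotonicity this also holds at the end points. Equation (\ref{LLN}) shows that $R/L$
converges in probability to a value determined by $\bar u$, as we check in each case.
\begin{itemize}
\item If $\bar u\in I$, then $b\rightarrow b_{\infty}(1+\bar u/\lambda_{\infty})$, which
fixes the limit of $\langle r\rangle$.
\item If $\bar u=\infty$, then $R/L\rightarrow0$.
\item If $\bar u=-\lambda_{\infty}$ and $\eta=0$, then $R/L\rightarrow\infty$.
\item If $\bar u=-\lambda_{\infty}$ and $\eta>0$, then $b_{0}$ is bounded, because
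$z(b_{0})\rightarrow\eta$ and $v_{0}$ is bounded. Hence $b\rightarrow0$ and
$R/L\rightarrow\langle r\rangle_{b=0}/\eta$.
\end{itemize}
By the extended continuous mapping theorem, the limit distribution of $R/L$ is the image of
that of $u$ under a function. It too consists only of point masses.

For a negative binomial with mean $L$ and $k$ tending to a finite positive value, $R/L$ has
a gamma limit. Small neighborhoods of finitely many points then carry almost all the
probability for the gas, and almost none for the negative binomial. Since the sequence of
parameters was arbitrary, we have proved our third result.

\emph{Every limit distribution of $R/\overline{R}$ as $\overline{R}\rightarrow\infty$ is
purely atomic, so the gas has no KNO scaling function. For any $0<k_{1}<k_{2}<\infty$, the
total variation distance between $P_{R}$ and the negative binomial with mean $L$ and
$k\in[k_{1},k_{2}]$ tends to its maximal value $1$ as $L\rightarrow\infty$. The convergence
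is uniform in $k$, $V$, $\beta$, admissible $q>1$ and bounded $v_{0}$.}

\section{Charged particle multiplicity in hadronic collisions}

For the charged multiplicity $2R+Q$, the mean is $2M\kappa_{1}+O(1)$ and the variance is
$4M\kappa_{2}+O(1)$, where $r$ counts negative decay products. Only one-particle averages
and branching ratios are needed to evaluate them.

To see which regime is relevant in practice, consider the $\pi$, $\eta$, $\rho$, $\omega$
gas of Ref.~\cite{AK}, with $v_{0}=0.368$~fm$^{3}$. Writing $x_{i}=m_{i}/T$, we have at
$\mu=0$
\begin{equation}
\begin{gathered}
z=\frac{v_{0}T^{3}}{2\pi^{2}}\sum_{i}g_{i}x_{i}^{2}K_{2}(x_{i})\;,\qquad
\lambda=3+\frac{\sum_{i}g_{i}x_{i}^{3}K_{1}(x_{i})}{\sum_{i}g_{i}x_{i}^{2}K_{2}(x_{i})}\;,\\
c=3+3\lambda-\lambda^{2}+\langle x^{2}\rangle\;.
\end{gathered}
\end{equation}
We round the masses to $137.5$, $550$ and $770$~MeV and take $T=275$~MeV, so that tabulated
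Bessel functions can be used:
\begin{center}
\begin{tabular}{lcccc}
 & $g$ & $x$ & $x^{2}K_{2}(x)$ & $x^{3}K_{1}(x)$\\ \hline
$\pi$ & 3 & 0.5 & 1.888 & 0.207\\
$\eta$ & 1 & 2.0 & 1.015 & 1.119\\
$\rho,\omega$ & 12 & 2.8 & 0.622 & 1.090
\end{tabular}
\end{center}
This gives $z\simeq0.71$, $y\simeq0.31$, $\lambda\simeq4.05$, $c\simeq3.3$ and $C\simeq3.4$.
Since $C>3$, the two-phase window (\ref{window}) is not empty for this gas.

One of the comparisons with $pp$ data in Ref.~\cite{AK} uses $\beta^{-1}=190$~MeV,
$V=9.13$~fm$^{3}$ and $q=1.0097$, that is, $M\simeq25$ and $a\simeq4.16$. For this $a$,
Eq.~(\ref{T}) associates $T=275$~MeV with $\beta^{-1}\simeq191$~MeV, practically the value
used there. The denominator in Eq.~(\ref{newk}) is then about $0.17$, while
Eq.~(\ref{AKk}) takes it to be $1$. Finite size corrections need not be small at
$M\simeq25$, so these numbers only indicate the regime. They do show that $q-1\simeq0.01$
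can be far from perturbative.

The first-order formula also gives no warning when it leads outside the model. For example,
Ref.~\cite{Sarkar} uses it to obtain $q=1.0089$ from $pp$ data at $44.5$~GeV, with
$V=40.1$~fm$^{3}$ and the same $v_{0}$. These values correspond to $M\simeq109$ and
$\nu\simeq112$, for which the partition function is infinite.

\section{Concluding remarks}

We have determined when the Tsallis-van der Waals gas has a negative binomial multiplicity
distribution at large volume. At regular points wider than Poisson, the approximation holds
with the parameters (\ref{kgen}) and the error (\ref{TV}), for any packing fraction and with
decays and charge conservation included. The broadening is limited to $\omega\leq4/3$ for
massless primaries. For massive particles it can be arbitrarily large, but a further increase
of $q$ then produces coexisting phases. No tuning of the parameters gives a negative binomial
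with finite $k$ at high multiplicity. Nonextensivity of this gas is therefore not sufficient,
by itself, to explain KNO scaling.

These statements are asymptotic, and they do not rule out good fits at small multiplicities
such as those of Ref.~\cite{AK}. They assume Boltzmann particles, a finite spectrum, a common
excluded volume, and the same $V$ in every event. A fluctuating volume can produce KNO scaling
\cite{BGG}, and is a natural ingredient to add to the model.

\begin{thebibliography}{99}

\bibitem{Hagedorn} R. Hagedorn, Nuovo Cimento Suppl. 3 (1965) 147.

\bibitem{Becattini} F. Becattini, Z. Phys. C 69 (1996) 485.

\bibitem{KNO} Z. Koba, H.B. Nielsen and P. Olesen, Nucl. Phys. B 40 (1972) 317.

\bibitem{AK} C.E. Aguiar and T. Kodama, Physica A 320 (2003) 371, cond-mat/0207274.

\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. 52 (1988) 479.

\bibitem{Sharma} S. Sharma and M. Kaur, arXiv:1812.10055.

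\bibitem{Sarkar} S. Sarkar, R. Aggarwal and M. Kaur, arXiv:2309.03711.

\bibitem{WW} G. Wilk and Z. W\l{}odarczyk, Physica A 376 (2007) 279, cond-mat/0603157.

\bibitem{BRW} T. Bhattacharyya, M. Rybczy\'{n}ski and Z. W\l{}odarczyk, arXiv:2610.27955.

\bibitem{HBG} M. Hauer, V.V. Begun and M.I. Gorenstein, Eur. Phys. J. C 58 (2008) 83,
arXiv:0706.3290.

\bibitem{GHN} M.I. Gorenstein, M. Hauer and D.O. Nikolajenko, Phys. Rev. C 76 (2007) 024901,
nucl-th/0702081.

\bibitem{Parvan} A.S. Parvan, arXiv:1505.06584, and references therein.

\bibitem{Tonks} L. Tonks, Phys. Rev. 50 (1936) 955.

\bibitem{Rischke} D.H. Rischke, M.I. Gorenstein, H. St\"{o}cker and W. Greiner,
Z. Phys. C 51 (1991) 485.

\bibitem{Abe} S. Abe, S. Mart\'{\i}nez, F. Pennini and A. Plastino,
Phys. Lett. A 281 (2001) 126.

\bibitem{Thirring} W. Thirring, Z. Phys. 235 (1970) 339.

\bibitem{Bagci} G.B. Bagci and T. Oikonomou, Phys. Rev. E 88 (2013) 042126, arXiv:1305.2493.

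\bibitem{Hwang} H.-K. Hwang, European J. Combin. 19 (1998) 329; P. Flajolet and
R. Sedgewick, \emph{Analytic Combinatorics} (Cambridge University Press, 2009), Chap.~IX.

\bibitem{EN} R.S. Ellis and C.M. Newman, Z. Wahrsch. Verw. Gebiete 44 (1978) 117.

\bibitem{BGG} V.V. Begun, M. Ga\'{z}dzicki and M.I. Gorenstein,
Phys. Rev. C 78 (2008) 024904.

\end{thebibliography}

\end{document}
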